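\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Av}{\operatorname{Av}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\title{Dissipative boundary conditions for 1-D hyperbolic systems: a polylogarithmic gap between the linear criterion and the nonlinear $H^2$ condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A linear $n\times n$ hyperbolic system with boundary matrix $K$ is exponentially stable, robustly with respect to its speeds, exactly when $\hat\rho_0(K)<1$. For nonlinear systems, the known conditions in the $H^2$, $W^{2,p}$ and $C^1$-norms involve larger numbers $\hat\rho_2(K)$, $\hat\rho_p(K)$ and $\hat\rho_\infty(K)$. We determine, up to logarithms, how much larger they can be. The main result is that $\hat\rho_2(K)\le C(\ln n)^2\hat\rho_0(K)$ for every real matrix $K$. Equivalently, the complex structured singular value of a real matrix is within a polylogarithmic factor of its convex upper bound. We also show that the largest value of $\hat\rho_p/\hat\rho_0$ is $n^{|1/2-1/p|}$ up to logarithms, and has exact order $\sqrt n$ for $p=\infty$. This gives conditions for nonlinear stability that involve only the spectrum of the linearized system. The proofs use subharmonic functions and random test vectors.
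\end{abstract}

\section{Introduction}

Fix an integer $n\ge2$ and consider the system
\begin{equation}\label{system}
\left\{\begin{array}{ll}
u_t+F(u)u_x=0&\text{in }[0,+\infty)\times[0,1],\\[2pt]
u(t,0)=G\big(u(t,1)\big)&\text{for }t\ge0,
\end{array}\right.
\end{equation}
whose unknown $u$ takes values in $\R^n$. The maps $F:\R^n\to\M_n(\R)$ and $G:\R^n\to\R^n$ are smooth, $G(0)=0$, and $F(0)=\diag(\Lambda_1,\dots,\Lambda_n)$ has distinct positive entries. We write
\[
K:=G'(0)\in\M_n(\R),\qquad r_j:=1/\Lambda_j .
\]
The equilibrium $0$ is called exponentially stable for a given norm if all initial data that are small in this norm and satisfy the compatibility conditions of order one give global solutions with $\|u(t,\cdot)\|\le Ce^{-\nu t}\|u(0,\cdot)\|$, for some fixed $C,\nu>0$.

Let us begin with the linearized system. It is a difference equation with delays $r_j$, and it is exponentially stable if and only if, for some $\nu>0$,
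\begin{equation}\label{roots}
\det\big(I-\diag(e^{-r_1s},\dots,e^{-r_ns})K\big)\ne0\quad\text{whenever }\re s>-\nu .
\end{equation}
Set
\[
\hat\rho_0(K):=\max_{\theta\in\R^n}\rho\big(\diag(e^{\ii\theta_1},\dots,e^{\ii\theta_n})K\big),
\]
where $\rho$ is the spectral radius. By a theorem of Silkowski \cite[Chapter 9, Theorem 6.1]{HVL}, the inequality $\hat\rho_0(K)<1$ characterizes the exponential stability that survives small changes of the $r_j$. If the $r_j$ are rationally independent, it characterizes exponential stability itself.

The results on the nonlinear system are expressed through
\[
\hat\rho_p(K):=\inf\big\{\|\Delta K\Delta^{-1}\|_p;\ \Delta\text{ diagonal with positive diagonal entries}\big\},\qquad 1\le p\le\infty,
\]
where $\|\cdot\|_p$ denotes the $\ell^p$-norm and the associated operator norm. The equilibrium $0$ of \eqref{system} is exponentially stable
\begin{itemize}
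\item[(a)] for the $C^1$-norm if $\hat\rho_\infty(K)<1$ (Qin \cite{Qin}, Zhao \cite{Zhao}, Li \cite{Li});
\item[(b)] for the $H^2$-norm if $\hat\rho_2(K)<1$ (Coron, Bastin and d'Andr\'ea-Novel \cite{CBN});
\item[(c)] for the $W^{2,p}$-norm if $\hat\rho_p(K)<1$ (Coron and Nguyen \cite{CN}).
\end{itemize}
Coron and Nguyen also constructed systems with $\hat\rho_0(K)=\hat\rho_2(K)<1$ that are not exponentially stable for the $C^1$-norm. So the linear criterion does not carry over unchanged to nonlinear systems.

One always has $\hat\rho_0\le\hat\rho_p$, and one would like to know how much is lost in passing from the exact linear criterion to (a)--(c). The loss is measured by
\[
\Gamma_p(n):=\sup\Big\{\frac{\hat\rho_p(K)}{\hat\rho_0(K)};\ K\in\M_n(\R),\ \hat\rho_0(K)>0\Big\}.
\]
It is proved in \cite{CBN} that $\Gamma_2(n)=1$ for $n\le5$ and $\Gamma_2(n)>1$ for $n\ge6$; see also Troeng \cite{Troeng}.

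For $p=2$ this is a classical question of robust control. There $\hat\rho_0$ is Doyle's structured singular value $\mu$ for $n$ complex scalar uncertainties \cite{Doyle,PD}, whose computation is NP-hard \cite{TO}, and $\hat\rho_2$ is the convex upper bound used in its place. The two agree on matrices with nonnegative entries \cite{CS}. Treil \cite{Treil} showed that their ratio is unbounded over complex matrices of arbitrary size. In the other direction, the ratio grows at most linearly in $n$ (Megretski \cite{Meg}), and a standard randomization improves this to $\sqrt n$ (Lemma~\ref{lem-dual} below). We know of no earlier bound, for real or for complex matrices, that grows more slowly than a power of $n$. For $p=\infty$, the work of Rump \cite{Rump} gives $\Gamma_\infty(n)\le Cn$, and Zhang \cite{Zhang} recently obtained $C=1$ from Ball's plank theorem \cite{Ball1}.

The boundary matrix of \eqref{system} is real. Our main result uses this fact to replace the power of $n$ by a power of $\ln n$.

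\begin{theorem}\label{thm1}
There is an absolute constant $C$ such that, for every $n\ge2$ and every $K\in\M_n(\R)$,
\[
\hat\rho_2(K)\le C(\ln n)^2\,\hat\rho_0(K).
\]
\end{theorem}

This is a converse Lyapunov theorem. The inequality $\hat\rho_2(K)<1$ says that $W-K^TWK$ is positive definite for some positive diagonal $W$, which is what the quadratic Lyapunov function of \cite{CBN} requires. By Theorem~\ref{thm1}, such a $W$ exists as soon as Silkowski's criterion holds with a margin of order $(\ln n)^2$. The theorem also shows that Silkowski's number can be computed within a factor $O((\ln n)^2)$ by convex optimization.

The second result concerns condition (a).

\begin{theorem}\label{thm2}
There is an absolute constant $C$ such that, for every $n\ge2$ and every $K\in\M_n(\C)$,
\[
\hat\rho_\infty(K)\le C\sqrt n\,\hat\rho_0(K).
\]
\end{theorem}

Together, these theorems give the growth exponent of $\Gamma_p(n)$ for every $p$, and the following stability statements.

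\begin{theorem}\label{thm3}
There is an absolute constant $C$ with the following properties. Let $n\ge2$, $p\in[1,\infty]$, $\alpha:=|1/2-1/p|$ and $\kappa:=Cn^\alpha(\ln n)^{2-4\alpha}$.
\begin{itemize}
\item[(i)] One has $(n/2)^\alpha\le\Gamma_p(n)\le\kappa$. In particular $\Gamma_1(n)$ and $\Gamma_\infty(n)$ have exact order $\sqrt n$.
\item[(ii)] If $\hat\rho_0(G'(0))<1/\kappa$, then $0$ is exponentially stable for \eqref{system} in the $W^{2,p}$-norm, and also in the $C^1$-norm when $p=\infty$.
\item[(iii)] The conclusion of (ii) holds if the $r_j$ are rationally independent and \eqref{roots} is satisfied with $\nu\min_jr_j>\ln\kappa$.
\end{itemize}
\end{theorem}

For $p=2$, the condition in (iii) reads $\nu\min_jr_j>2\ln\ln n+\ln C$. Thus a spectral gap of order $\ln\ln n$ for the linearized system guarantees $H^2$-stability, whatever the nonlinearities are.

\begin{remark}
We do not claim that the exponent $2$ in Theorem~\ref{thm1} is optimal, and this paper does not decide whether $\Gamma_2(n)$ is bounded. The lower bound in Theorem~\ref{thm3}(i) compares the conditions; it is not an instability statement.
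\end{remark}

Here is the idea of the proof of Theorem~\ref{thm1}. We take a real matrix $K$ that almost realizes $\Gamma_2(n)$ and study the matrices $K_z:=K(I-\diag(z)K)^{-1}$. By extremality, $\hat\rho_2(K_z)$ can hardly increase for real $z$. If $\Gamma_2(n)$ is large, subharmonicity extends this to a large complex polydisc. After a diagonal scaling, the derivative of $K_z$ in a real direction is then almost a commutator with a \emph{real} diagonal matrix. Hence a move in the corresponding imaginary direction is almost a unitary conjugation. But random test vectors provide imaginary directions in which the norm increases by a fixed factor, a contradiction.

The choice of an extremal base point is in the spirit of Brody's reparametrization \cite{Brody}. The holomorphic scalings of Lemma~\ref{lem-scal} are a simple case of the interpolation of families of norms \cite{CCRSW}. Theorem~\ref{thm2} rests on a plank theorem in the polydisc, whose proof borrows the variational approach of Nazarov \cite{Naz} and Ortega-Moreno \cite{OM}.

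Sections~\ref{sec1}, \ref{sec2} and \ref{sec3} contain the proofs of Theorems~\ref{thm1}, \ref{thm2} and \ref{thm3}, in this order.

\section{Proof of Theorem~\ref{thm1}}\label{sec1}

The first subsection collects five lemmas. The second proves a growth property of real matrices, and the third deduces the theorem.

We use $\hat\rho_0$ and $\hat\rho_p$ for complex matrices as well, and we write $\|\cdot\|$ for $\|\cdot\|_2$. For $z,\psi\in\C^n$ and $M\in\M_n(\C)$ we set
\[
D(z):=\diag(z_1,\dots,z_n),\qquad M^\psi:=e^{D(\psi)}Me^{-D(\psi)}.
\]
Then $\|M^\psi\|=\|M^{\re\psi}\|$, $\hat\rho_0(M^\psi)=\hat\rho_0(M)$ and $\hat\rho_2(M)=\inf_{\psi\in\R^n}\|M^\psi\|$. The $j$-th row of a matrix $X$ is $X_j$, and $|X_j|$ is its Euclidean length. The unit circle is $\T$, and $\Av$ is the mean over $\T$. A standard complex Gaussian variable has density $\pi^{-1}e^{-|\zeta|^2}$. The letters $C$ and $c$ denote positive absolute constants that may change from line to line.

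\subsection{Auxiliary lemmas}

The first lemma is well known \cite{Doyle,Rump}.

\begin{lemma}\label{lem-char}
For $M\in\M_n(\C)$ and $r>0$, the following are equivalent:
\begin{itemize}
\item[(i)] $\hat\rho_0(M)\ge r$;
\item[(ii)] $I-D(w)M$ is singular for some $w\in\C^n$ with $\|w\|_\infty\le1/r$;
\item[(iii)] there is $x\in\C^n\setminus\{0\}$ with $|(Mx)_j|\ge r|x_j|$ for all $j$.
\end{itemize}
\end{lemma}

\begin{proof}
Both (ii) and (iii) say that $x=D(w)Mx$ for some $x\ne0$ and some $w$ with $\|w\|_\infty\le1/r$. Clearly (i) implies (ii). If (ii) holds, then $\rho(D(rw)M)\ge r$. The function $z\mapsto\rho(D(z)M)$ is subharmonic in each variable \cite[Section 6.4]{Ran}, so its maximum on the closed unit polydisc is attained on $\T^n$. This gives (i).
\end{proof}

The next lemma is the dual description of $\hat\rho_2$ (see \cite{PD}), followed by the usual Gaussian rounding of a semidefinite program (compare \cite{LSTZ}).

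\begin{lemma}\label{lem-dual}
Let $\mathbb K$ be $\R$ or $\C$, and let $M\in\M_n(\mathbb K)$. There is a nonzero $X\in\M_n(\mathbb K)$ such that $Y:=MX$ satisfies $|Y_j|\ge\hat\rho_2(M)|X_j|$ for all $j$. Moreover,
\begin{equation}\label{apriori}
\hat\rho_2(M)\le\sqrt n\,\hat\rho_0(M).
\end{equation}
\end{lemma}

\begin{proof}
By homogeneity we may assume $\hat\rho_2(M)=1$, the case $\hat\rho_2(M)=0$ being trivial. Let $P\in\M_n(\mathbb K)$ range over the positive semidefinite matrices of trace one. The diagonals of the matrices $MPM^*-P$ form a compact convex subset of $\R^n$. Suppose that it misses $[0,\infty)^n$. Then there is $w\in[0,\infty)^n$ such that
\[
\operatorname{tr}\big(D(w)(MPM^*-P)\big)<0\quad\text{for all }P,
\]
and by compactness we may take all $w_j>0$. Thus $M^*D(w)M-D(w)$ is negative definite, so that $\|D(w)^{1/2}MD(w)^{-1/2}\|<1$. This is impossible. Hence $MPM^*-P$ has a nonnegative diagonal for some $P$, and we take $X=P^{1/2}$.

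Let $g$ be a standard complex Gaussian vector in $\C^n$, and let $s:=n^{-1/2}$. If $X_j\ne0$, the Hermitian form $s^2|X_jg|^2-|Y_jg|^2$ has eigenvalues $a,-b,0,\dots,0$ with
\[
0\le a\le s^2|X_j|^2,\qquad b-a\ge(1-s^2)|X_j|^2 .
\]
It is therefore positive with probability $a/(a+b)\le s^2/(1+s^2)=1/(n+1)$. If $X_j=0$, it is never positive. So, with positive probability, $Xg\neq0$ and $|Y_jg|\ge s|X_jg|$ for all $j$. Lemma~\ref{lem-char} gives \eqref{apriori}.
\end{proof}

If $\|z\|_\infty\hat\rho_0(M)<1$, Lemma~\ref{lem-char} allows us to define
\[
M_z:=M\big(I-D(z)M\big)^{-1}.
\]
This matrix depends holomorphically on $z$, and it is real when $M$ and $z$ are real.

\begin{lemma}\label{lem-feed}
Assume $\|z\|_\infty\hat\rho_0(M)<1$.
\begin{itemize}
\item[(i)] If $y=Mx$, then $y=M_z\big(x-D(z)y\big)$.
\item[(ii)] For $w\in\C^n$, the derivative of $\zeta\mapsto M_{z+\zeta w}$ at $0$ is $M_zD(w)M_z$.
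\item[(iii)] $\hat\rho_0(M_z)\le\hat\rho_0(M)/\big(1-\|z\|_\infty\hat\rho_0(M)\big)$.
\end{itemize}
\end{lemma}

\begin{proof}
Assertions (i) and (ii) follow from the definition. For (iii), note that
\[
I-D(w)M_z=\big(I-D(z+w)M\big)\big(I-D(z)M\big)^{-1}.
\]
If $r:=\hat\rho_0(M_z)>0$, the left side is singular for some $w$ with $\|w\|_\infty\le1/r$. By Lemma~\ref{lem-char}, $(\|z\|_\infty+1/r)\hat\rho_0(M)\ge1$, which is (iii).
\end{proof}

We now turn to scalings that depend on a parameter.

\begin{lemma}\label{lem-scal}
\begin{itemize}
\item[(i)] For $M\in\M_n(\C)$, the function $\psi\mapsto\|M^\psi\|$ is convex on $\R^n$.
\item[(ii)] Let $S$ be a compact metric space. Let $M:S\to\M_n(\C)$ and $b:S\to\R$ be continuous, with $\hat\rho_2(M(s))<e^{b(s)}$ on $S$. Then there is a continuous $\psi:S\to\R^n$ with $\|M(s)^{\psi(s)}\|<e^{b(s)}$ on $S$.
\item[(iii)] Let $M$ be holomorphic near the closed unit disc, let $\psi:\T\to\R^n$ be continuous, and put $\psi_*:=\Av\psi$. Then
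\begin{equation}\label{mean}
\ln\|M(0)^{\psi_*}\|\le\Av\,\ln\|M(\zeta)^{\psi(\zeta)}\|,
\end{equation}
and there is $\phi\in\C^n$ such that
\begin{equation}\label{cauchy}
\big\|M'(0)^{\psi_*}+[D(\phi),M(0)^{\psi_*}]\big\|\le\max_{\zeta\in\T}\|M(\zeta)^{\psi(\zeta)}\|.
\end{equation}
\item[(iv)] If $M$ is holomorphic in a domain of $\C$, then $\ln\hat\rho_2(M(\zeta))$ is subharmonic there (or identically $-\infty$).
\end{itemize}
\end{lemma}

\begin{proof}
(i) The three lines theorem, applied to $\zeta\mapsto M^{(1-\zeta)\psi+\zeta\psi'}$, shows that the function is even logarithmically convex.

(ii) Near each point of $S$ a constant $\psi$ works. Glue these constants with a partition of unity and use (i).

(iii) Take $\phi:=2\Av\big(\bar\zeta\,\psi(\zeta)\big)$. Suppose first that $\psi$ is a trigonometric polynomial. Then $\psi=\re\Psi$ on $\T$ for a $\C^n$-valued polynomial $\Psi$ with $\Psi(0)=\psi_*$ and $\Psi'(0)=\phi$. The matrix $N(\zeta):=M(\zeta)^{\Psi(\zeta)}$ is holomorphic, and $\|N(\zeta)\|=\|M(\zeta)^{\psi(\zeta)}\|$ on $\T$. Now \eqref{mean} is the mean value inequality for $\ln\|N\|$, and \eqref{cauchy} is Cauchy's estimate for $N'(0)$. The general case follows by uniform approximation, because $\|M^{\psi'}\|\le e^{2\|\psi'-\psi\|_\infty}\|M^\psi\|$.

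(iv) The function $h:=\ln\hat\rho_2(M(\cdot))$ is upper semicontinuous, being an infimum of continuous functions with values in $[-\infty,\infty)$. Consider a closed disc in the domain and a continuous function $b>h$ on its boundary. By (ii) and \eqref{mean}, the value of $h$ at the centre is at most the mean of $b$. Taking the infimum over $b$ gives the mean value inequality for $h$.
\end{proof}

In the last lemma it is essential that $\theta$ be real.

\begin{lemma}\label{lem-unit}
Let $L\in\M_n(\C)$ and $z,\theta\in\R^n$ satisfy
\[
\|L\|\le1.05,\qquad\|z\|_\infty\le\tfrac12,\qquad\big\|LD(z)L-[D(\theta),L]\big\|\le0.0105 .
\]
Then, for every $x\in\C^n$ and $y:=Lx$,
\[
\|x-\ii D(z)y\|\ge0.9\,\|y\|.
\]
\end{lemma}

\begin{proof}
Suppose that $\|x-\ii D(z)y\|<0.9\|y\|$. In particular $y\ne0$. For $t\in[0,1]$ set
\[
L(t):=L^{\ii t\theta},\qquad v(t):=x-\ii tD(z)y,\qquad w(t):=L(t)v(t)-y .
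\]
The matrices $e^{\ii tD(\theta)}$ are unitary and commute with $D(z)$. Hence $\|L(t)\|\le1.05$ and
\[
L'(t)=\ii[D(\theta),L(t)]=\ii L(t)D(z)L(t)+E(t),\qquad\|E(t)\|\le0.0105 .
\]
It follows that
\[
w'(t)=\ii L(t)D(z)w(t)+E(t)v(t),\qquad w(0)=0 .
\]
Also $\|v(t)\|\le\|v(1)\|+\frac12\|y\|\le1.4\|y\|$. By Gronwall's inequality,
\[
\|w(1)\|\le e^{0.525}\times0.0105\times1.4\,\|y\|\le0.03\,\|y\|.
\]
Therefore $\|y\|\le\|L(1)v(1)\|+\|w(1)\|\le(0.945+0.03)\|y\|$, which is absurd.
\end{proof}

\subsection{A growth property of real matrices}

\begin{proposition}\label{prop-growth}
There is an absolute constant $C_1$ with the following property. Let $T:=C_1\ln n$, and let $K\in\M_n(\R)$ satisfy $\hat\rho_2(K)=1$ and $T\hat\rho_0(K)<1$. Then there is $z\in\C^n$ with
\[
\|z\|_\infty\le T\qquad\text{and}\qquad\hat\rho_2(K_z)\ge1.05 .
\]
\end{proposition}

\begin{proof}
Step 2 below produces an integer $k\le C\ln n$, and we choose $C_1$ so that $T\ge1+50k$. We argue by contradiction and assume that
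\begin{equation}\label{flat}
\hat\rho_2(K_z)<1.05\quad\text{for all }z\in\C^n\text{ with }\|z\|_\infty\le T .
\end{equation}

\emph{Step 1: an orthogonal dual solution.} Lemma~\ref{lem-dual} gives real matrices $X^0\ne0$ and $Y=KX^0$ with $|Y_j|\ge|X^0_j|$ for all $j$. In particular $Y\ne0$. Put
\[
a_j:=\frac{X^0_j\cdot Y_j}{|Y_j|^2}\ \text{ if }Y_j\ne0,\qquad a_j:=0\ \text{ otherwise},\qquad X:=X^0-D(a)Y .
\]
Then $a\in\R^n$ and $\|a\|_\infty\le1$. The matrix $K_a$ is real and, by Lemma~\ref{lem-feed}(i),
\begin{equation}\label{orth}
K_aX=Y,\qquad X_j\cdot Y_j=0,\qquad|X_j|\le|Y_j|\quad\text{for all }j .
\end{equation}

\emph{Step 2: random test vectors.} Let $g$ be a standard complex Gaussian vector in $\C^n$, and set $x:=Xg$ and $y:=Yg$, so that $y=K_ax$. Define $z\in\R^n$ by $z_j:=\frac12$ if $\im(x_j\overline{y_j})\ge0$, and $z_j:=-\frac12$ otherwise. Then
\[
|x_j-\ii z_jy_j|^2=|x_j|^2+\tfrac14|y_j|^2-\big|\im(x_j\overline{y_j})\big| .
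\]
Fix $j$ with $Y_j\ne0$. By \eqref{orth}, the pair $(x_j,y_j)/|Y_j|$ has the law of $(\sigma\xi,\eta)$, where $\sigma\in[0,1]$ and $\xi,\eta$ are independent standard complex Gaussian variables. Since
\[
\E\big|\im(\xi\bar\eta)\big|=\E|\eta|\;\E|\im\xi|=\frac{\sqrt\pi}2\cdot\frac1{\sqrt\pi}=\frac12,
\]
the variable $W_j:=\big(|x_j-\ii z_jy_j|^2-0.81|y_j|^2\big)/|Y_j|^2$ satisfies
\[
\E W_j=\sigma^2-\frac\sigma2+\frac14-0.81\le-0.06 .
\]
Moreover $|W_j|$ is dominated by $2(|\xi|^2+|\eta|^2)$. Hence $\E e^{\lambda W_j}\le1-0.06\lambda+C\lambda^2$ for $0\le\lambda\le1/4$. So there are absolute constants $\lambda>0$ and $q\in(0,1)$ with $\E e^{\lambda W_j}\le q$. A sum of $k$ independent copies of $W_j$ is thus nonnegative with probability at most $q^k$.

Let $k$ be the least integer with $nq^k<1$; then $k\le C\ln n$. By the union bound there are vectors $x^m,y^m\in\C^n$ and $z^m\in\{-\frac12,\frac12\}^n$, $1\le m\le k$, such that $y^m=K_ax^m$ and
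\begin{equation}\label{sample}
\sum_{m=1}^k|x^m_j-\ii z^m_jy^m_j|^2<0.81\sum_{m=1}^k|y^m_j|^2\quad\text{for every $j$ with }Y_j\ne0 .
\end{equation}
For the other indices $j$, both sides vanish.

\emph{Step 3: one scaling for all $k$ directions.} Consider
\[
M(\zeta):=K_{a+100(\zeta_1z^1+\dots+\zeta_kz^k)} .
\]
Since $1+50k\le T$, this function is holomorphic near the closed unit polydisc of $\C^k$. By \eqref{flat} and Lemma~\ref{lem-scal}(ii), there is a continuous $\psi:\T^k\to\R^n$ with $\|M(\zeta)^{\psi(\zeta)}\|\le1.05$ on $\T^k$. Let $\psi_*$ be the mean of $\psi$ over $\T^k$, and put
\[
L:=(K_a)^{\psi_*}\in\M_n(\R).
\]
Fix $m$, and let $\psi^m(\zeta_m)$ be the mean of $\psi$ with respect to all the variables except $\zeta_m$. We apply \eqref{mean} to these variables one after the other, and obtain
\[
\big\|(K_{a+100\zeta_mz^m})^{\psi^m(\zeta_m)}\big\|\le1.05\quad\text{for all }\zeta_m\in\T .
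\]
The mean of $\psi^m$ is $\psi_*$, \emph{for every} $m$. Lemma~\ref{lem-scal}(iii) and Lemma~\ref{lem-feed}(ii) now give $\|L\|\le1.05$, and a vector $\phi^m\in\C^n$ with
\[
\big\|100\,LD(z^m)L+[D(\phi^m),L]\big\|\le1.05 .
\]
The matrices $L$ and $D(z^m)$ are real, and taking the real part of each entry of a matrix does not increase its norm. So the real vector $\theta^m:=-\re\phi^m/100$ satisfies
\begin{equation}\label{comm}
\big\|LD(z^m)L-[D(\theta^m),L]\big\|\le0.0105 .
\end{equation}

\emph{Step 4: the contradiction.} Put $\hat x^m:=e^{D(\psi_*)}x^m$ and $\hat y^m:=e^{D(\psi_*)}y^m$, so that $\hat y^m=L\hat x^m$. Multiply \eqref{sample} by $e^{2\psi_{*,j}}$ and sum over $j$. Since $Y\ne0$, this gives
\[
\sum_{m=1}^k\|\hat x^m-\ii D(z^m)\hat y^m\|^2<0.81\sum_{m=1}^k\|\hat y^m\|^2 .
\]
On the other hand, \eqref{comm} and Lemma~\ref{lem-unit} give $\|\hat x^m-\ii D(z^m)\hat y^m\|\ge0.9\|\hat y^m\|$ for every $m$. This contradiction proves the proposition.
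\end{proof}

\subsection{Proof of Theorem~\ref{thm1}}

Write $\Gamma:=\Gamma_2(n)$. By \eqref{apriori}, we have $1\le\Gamma\le\sqrt n$, and $\hat\rho_2$ vanishes wherever $\hat\rho_0$ does. Thus
\begin{equation}\label{defGamma}
\hat\rho_2(M)\le\Gamma\hat\rho_0(M)\quad\text{for every }M\in\M_n(\R).
\end{equation}
Let $T$ be as in Proposition~\ref{prop-growth}, and let $\ell:=100\ln n$. It suffices to prove that $\Gamma<101\,T(1+\ell)$. Suppose that the opposite inequality holds.

Choose $K\in\M_n(\R)$ with $\hat\rho_2(K)=1$ and $\hat\rho_0(K)\le1.01/\Gamma$. If $\|z\|_\infty\le T(1+\ell)$, then $\|z\|_\infty\hat\rho_0(K)\le0.01$, and Lemma~\ref{lem-feed}(iii) gives
\[
\hat\rho_0(K_z)\le\frac\beta\Gamma,\qquad\beta:=\frac{1.01}{0.99}.
\]
By \eqref{defGamma} and \eqref{apriori}, it follows that for such $z$
\begin{equation}\label{two}
\hat\rho_2(K_z)\le\beta\ \text{ if $z$ is real},\qquad\hat\rho_2(K_z)\le\beta\sqrt n\ \text{ in general}.
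\end{equation}

Now let $z=z'+\ii z''$ with $z',z''\in\R^n$ and $\|z\|_\infty\le T$. By Lemma~\ref{lem-scal}(iv), the function
\[
h(\zeta):=\ln\hat\rho_2(K_{z'+\zeta z''})
\]
is subharmonic near the half-disc $\{|\zeta|\le\ell,\ \im\zeta\ge0\}$. By \eqref{two}, $h\le\ln\beta$ on the diameter and $h\le\ln\beta+\frac12\ln n$ on the arc. The harmonic measure of the arc is
\[
\omega(\zeta)=\frac2\pi\arg\frac{\ell+\zeta}{\ell-\zeta},\qquad\text{and}\qquad\omega(\ii)=\frac4\pi\arctan\frac1\ell\le\frac2\ell .
\]
The maximum principle yields $h(\ii)\le\ln\beta+(\ln n)/\ell=\ln\beta+0.01$. Hence
\[
\hat\rho_2(K_z)\le\beta e^{0.01}<1.05\quad\text{for all }z\in\C^n\text{ with }\|z\|_\infty\le T .
\]
Since $T\hat\rho_0(K)<1$, this contradicts Proposition~\ref{prop-growth}. Theorem~\ref{thm1} is proved.\hfill$\Box$

\begin{remark}
That $K$ is real was used in \eqref{comm}, to obtain a real $\theta^m$, and in the first inequality of \eqref{two}. One factor $\ln n$ comes from the union bound in \eqref{sample}, and the other from the a priori estimate \eqref{apriori}.
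\end{remark}

\begin{remark}
Theorem~\ref{thm1} also says something about complex matrices: the dual solution of Lemma~\ref{lem-dual} can be given rank at most two, at a polylogarithmic cost. Precisely, for every $M\in\M_n(\C)$ there are $v,w\in\C^n$, not both zero, such that
\[
|(Mv)_j|^2+|(Mw)_j|^2\ge\frac{c\,\hat\rho_2(M)^2}{(\ln n)^4}\big(|v_j|^2+|w_j|^2\big)\quad\text{for all }j .
\]
To see this, let $K\in\M_{2n}(\R)$ represent $M$ on $\C^n\simeq\R^{2n}$. It commutes with the signed permutation that represents multiplication by $\ii$. By Lemma~\ref{lem-scal}(i), it is therefore enough to consider scalings of $K$ that are equal on each pair of coordinates, and so $\hat\rho_2(K)=\hat\rho_2(M)$. Apply Theorem~\ref{thm1} and Lemma~\ref{lem-char}(iii) to $K$. The real and imaginary parts of the resulting vector of $\C^{2n}$ are the required $v,w\in\R^{2n}\simeq\C^n$.
\end{remark}

\section{Proof of Theorem~\ref{thm2}}\label{sec2}

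\subsection{A plank theorem in the polydisc}

Ball's complex plank theorem \cite{Ball2} states that, given $n$ functionals of norm one on a complex Hilbert space, there is a unit vector at which all of them have modulus at least $1/\sqrt n$. We prove the analogue for $\ell^\infty$, up to a constant.

\begin{proposition}\label{prop-plank}
There is an absolute constant $c>0$ with the following property. If every row of $A\in\M_n(\C)$ has $\ell^1$-norm one, there is $x\in\C^n$ such that $\|x\|_\infty\le1$ and $|(Ax)_j|\ge c/\sqrt n$ for all $j$.
\end{proposition}

\begin{proof}
\emph{Step 1: choice of weights.} Among the positive semidefinite matrices with diagonal entries at most $1$, let $P$ maximize $\sum_j\ln(APA^*)_{jj}$. Define $\sigma_j>0$ by $\sigma_j^2:=(APA^*)_{jj}$. The first order condition at $P$ and homogeneity give
\[
\frac1n\sum_j\frac{(AQA^*)_{jj}}{\sigma_j^2}\le\max_lQ_{ll}\quad\text{for every positive semidefinite }Q .
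\]
By the minimax theorem, $\max_lQ_{ll}$ can be replaced here by $\sum_l\nu_lQ_{ll}$, for a probability vector $\nu$ that does not depend on $Q$. The probability vector $m_l:=(\nu_l+1/n)/2$ then satisfies $m_l\ge1/(2n)$ and
\begin{equation}\label{bessel}
\frac1n\sum_j\frac{|(Av)_j|^2}{\sigma_j^2}\le2\sum_lm_l|v_l|^2\quad\text{for all }v\in\C^n .
\end{equation}

Let $\Phi(\zeta):=(1-|\zeta|^2)^{-10}$, a convex function on the unit disc, and put $b:=\Phi(1/2)$. The function
\[
J(x):=\frac1n\sum_j\ln|(Ax)_j|-\sum_lm_l\Phi(x_l)
\]
tends to $-\infty$ at the boundary of the open unit polydisc, and it is not identically $-\infty$. Let $x$ be a point where it is maximal, and put $y:=Ax$. All the $y_j$ are nonzero. We show that this $x$ has the required property. We shall use Jensen's formula in the form
\begin{equation}\label{jensen}
\Av\,\ln|u+\zeta u'|=\ln\max(|u|,|u'|),\qquad u,u'\in\C .
\end{equation}

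\emph{Step 2: few of the ratios $|y_j|/\sigma_j$ are small.} We claim that
\begin{equation}\label{few}
\frac1n\sum_j\Big(\frac{\sigma_j}{|y_j|}\Big)^{1/2}\le C .
\end{equation}
Let $\tau>0$, $s\in(0,\frac12]$ and $v\in\C^n$ with $\|v\|_\infty\le\tau$. For $\zeta\in\T$, compare $x$ with $x':=(1-s)x+s\zeta v/(2\tau)$. By convexity, $\Phi(x'_l)\le\Phi(x_l)+sb$. Averaging the inequality $J(x')\le J(x)$ over $\zeta$ and using \eqref{jensen}, we get
\begin{equation}\label{pert}
\frac1n\sum_j\ln^+\frac{s|(Av)_j|}{2\tau|y_j|}\le sb-\ln(1-s)\le Cs .
\end{equation}

Let $\eta>0$ be small, and set
\[
S:=\{j;\ |y_j|\le\eta\sigma_j\},\qquad\tau:=\eta^{-1/3},\qquad s:=4e\tau\eta\le\tfrac12 .
\]
If $j\in S$ and $|(Av)_j|\ge\sigma_j/2$, the $j$-th term in \eqref{pert} is at least $1$. Hence
\begin{equation}\label{count}
\#\{j\in S;\ |(Av)_j|\ge\sigma_j/2\}\le Cn\eta^{2/3}\quad\text{whenever }\|v\|_\infty\le\tau .
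\end{equation}
Let $g$ be the image of a standard complex Gaussian vector under $P^{1/2}$. We apply \eqref{count} to the vector $v$ obtained from $g$ by replacing with $0$ the coordinates of modulus greater than $\tau$. For every $j$ we have $\Prob(|(Ag)_j|\ge\sigma_j)=1/e$. Also $\E|g_l-v_l|^2\le\tau^{-2}\E|g_l|^4\le2\tau^{-2}$, so \eqref{bessel} gives
\[
\frac1n\sum_j\Prob\big(|(A(g-v))_j|\ge\sigma_j/2\big)\le16\tau^{-2}=16\eta^{2/3}.
\]
Taking expectations in \eqref{count}, we find $\#S\le Cn\eta^{2/3}$. After increasing $C$, this holds for all $\eta>0$. Since $2/3>1/2$, \eqref{few} follows.

\emph{Step 3: the point $x$ stays away from the boundary.} Put $d_l:=1-|x_l|^2$. We claim that
\begin{equation}\label{away}
\sum_lm_ld_l^{-12}\le C .
\end{equation}
Let $t\ge2b$, $U:=\{l;\ \Phi(x_l)>t\}$ and $m(U):=\sum_{l\in U}m_l$. Let $v$ be the vector equal to $x$ on $U$ and to $0$ elsewhere, and consider the polynomial
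\[
f(\zeta):=\prod_j\frac{\big(A(x+(\zeta-1)v)\big)_j}{y_j},\qquad f(1)=1 .
\]
We use the inequality $\ln(1+3u)\le Cu^{2/5}$ for $u\ge0$, then H\"older's inequality, and then \eqref{bessel} and \eqref{few}. For $|\zeta|=2$ this gives
\begin{align*}
\frac1n\ln|f(\zeta)|&\le\frac Cn\sum_j\Big(\frac{|(Av)_j|}{|y_j|}\Big)^{2/5}\\
&\le C\Big(\frac1n\sum_j\frac{|(Av)_j|^2}{\sigma_j^2}\Big)^{1/5}\Big(\frac1n\sum_j\Big(\frac{\sigma_j}{|y_j|}\Big)^{1/2}\Big)^{4/5}\le C\,m(U)^{1/5}.
\end{align*}
By the three circles theorem, $\max_{|\zeta|=1/2}|f|\cdot\max_{|\zeta|=2}|f|\ge|f(1)|^2=1$. So there is $\zeta$ with $|\zeta|=1/2$ and $\frac1n\ln|f(\zeta)|\ge-C\,m(U)^{1/5}$. For this $\zeta$, the inequality $J(x+(\zeta-1)v)\le J(x)$ gives
\[
\frac t2\,m(U)\le\sum_{l\in U}m_l\big(\Phi(x_l)-\Phi(x_l/2)\big)\le C\,m(U)^{1/5}.
\]
Thus $m(U)\le Ct^{-5/4}$. Since $6/5<5/4$, we obtain $\sum_lm_l\Phi(x_l)^{6/5}\le C$, which is \eqref{away}.

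\emph{Step 4: conclusion.} By \eqref{away} and $m_l\ge1/(2n)$, we have $d_l\ge cn^{-1/12}$ for all $l$. Hence there is an absolute constant $c_1>0$ such that $r:=c_1/\sqrt n\le d_l/6$ for all $l$. On the disc of centre $x_l$ and radius $r$ we have $1-|\zeta|^2\ge d_l/2$, so the second derivatives of $\Phi$ are bounded there by $Cd_l^{-12}$.

Fix $j$, and choose $v\in\T^n$ with $(Av)_j=1$. By Taylor's formula and \eqref{away},
\[
\Av\sum_lm_l\Phi(x_l+r\zeta v_l)\le\sum_lm_l\Phi(x_l)+Cr^2 .
\]
By \eqref{jensen},
\[
\Av\,\frac1n\sum_l\ln\big|(A(x+r\zeta v))_l\big|\ge\frac1n\sum_l\ln|y_l|+\frac1n\ln^+\frac r{|y_j|}.
\]
Since $x$ maximizes $J$, it follows that $\ln^+(r/|y_j|)\le Cnr^2=Cc_1^2$. Therefore $|y_j|\ge c/\sqrt n$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm2}}

Replacing the zero entries of $K$ by $\varepsilon>0$ does not decrease $\hat\rho_\infty(K)$, and $\hat\rho_0$ is continuous. So we may assume that no entry of $K$ vanishes. Let $\lambda>0$ be the Perron eigenvalue of the matrix $(|K_{jl}|)$, and let $d$ be a positive eigenvector. Every row of
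\[
A:=\lambda^{-1}D(d)^{-1}KD(d)
\]
has $\ell^1$-norm one. In particular $\hat\rho_\infty(K)\le\lambda$. The vector $x$ of Proposition~\ref{prop-plank} is nonzero and satisfies $|(Ax)_j|\ge cn^{-1/2}|x_j|$ for all $j$. By Lemma~\ref{lem-char},
\[
\hat\rho_0(K)=\lambda\hat\rho_0(A)\ge cn^{-1/2}\hat\rho_\infty(K).
\]
Theorem~\ref{thm2} is proved.\hfill$\Box$

\section{Proof of Theorem~\ref{thm3}}\label{sec3}

(i) Let $p'$ be the conjugate exponent of $p$. Since $\hat\rho_p(K)=\hat\rho_{p'}(K^T)$ and $\hat\rho_0(K)=\hat\rho_0(K^T)$, it suffices to prove the upper bound for $p\ge2$ and the lower bound for $p\le2$.

Let $p\ge2$, so that $1/p=(1-2\alpha)/2$, and let $K\in\M_n(\R)$. For $\psi,\psi'\in\R^n$ we apply Stein's interpolation theorem \cite{Stein} to the family $K^{(1-\zeta)\psi+\zeta\psi'}$. It gives
\[
\|K^{(1-2\alpha)\psi+2\alpha\psi'}\|_p\le\|K^\psi\|_2^{1-2\alpha}\,\|K^{\psi'}\|_\infty^{2\alpha}.
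\]
Here we use that the $\ell^2$ and $\ell^\infty$ operator norms of a real matrix are the same over $\R$ and over $\C$. By Theorems~\ref{thm1} and~\ref{thm2},
\begin{equation}\label{allp}
\hat\rho_p(K)\le\hat\rho_2(K)^{1-2\alpha}\hat\rho_\infty(K)^{2\alpha}\le Cn^\alpha(\ln n)^{2-4\alpha}\hat\rho_0(K)=\kappa\,\hat\rho_0(K).
\end{equation}
By transposition, the bound $\hat\rho_p\le\kappa\hat\rho_0$ holds for all $p$.

Now let $p\le2$, and let $N$ be the power of $2$ with $n/2<N\le n$. Let $H\in\M_N(\R)$ be an orthogonal matrix with entries $\pm N^{-1/2}$ (a normalized Sylvester--Hadamard matrix), and let $K:=H\oplus0\in\M_n(\R)$. Then $\hat\rho_0(K)=1$. Test $K^\psi$ on the first $N$ basis vectors and average. The inequality of arithmetic and geometric means gives
\[
\|K^\psi\|_p^p\ge\frac1N\sum_{j,l\le N}N^{-p/2}e^{p(\psi_j-\psi_l)}\ge N^{1-p/2}\quad\text{for every }\psi\in\R^n .
\]
Hence $\hat\rho_p(K)\ge N^\alpha\ge(n/2)^\alpha$.

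(ii) By \eqref{allp}, the assumption implies $\hat\rho_p(G'(0))<1$. The conclusion follows from the results (a) and (c) recalled in the introduction.

(iii) We may take the constant $C$ so large that $\kappa\ge1$; then $\nu>0$. Choose $\nu'\in(0,\nu)$ with $\nu'\min_jr_j>\ln\kappa$, and put
\[
K':=\diag(e^{\nu'r_1},\dots,e^{\nu'r_n})K .
\]
The matrix $K'$ satisfies \eqref{roots} with $\nu-\nu'$ in place of $\nu$. Since the $r_j$ are rationally independent, Silkowski's theorem gives $\hat\rho_0(K')<1$. By Lemma~\ref{lem-char}(iii),
\[
\hat\rho_0(K')\ge e^{\nu'\min_jr_j}\hat\rho_0(K)\ge\kappa\,\hat\rho_0(K).
\]
So the assumption of (ii) holds.\hfill$\Box$

\end{document}
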